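\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\mb}{\mathfrak{b}}
\newcommand{\mr}{\mathfrak{r}}
\newcommand{\Mi}{\mathfrak{M}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Generic Nonautonomous Bifurcation Diagrams]{Generic Bifurcation Diagrams of Nonautonomous Scalar Ordinary Differential Equations and Mean Dimension}
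\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The family $x'=f(\w{\cdot}t,x)+\lambda$ is studied over a minimal nonperiodic flow, with no concavity condition on the dissipative function $f$. Suppose that the base flow has zero mean dimension, as all almost periodic and all finite-dimensional flows do. Then, for an open and dense set of functions $f$, the family has finitely many bifurcation points, all of them are saddle-nodes, and the global diagram of minimal sets is that of an autonomous equation and persists under perturbation. If the mean dimension is positive, there is an open set of equations without any attractive hyperbolic minimal set. Thus, zero mean dimension is necessary and sufficient for the nonautonomous versions of the theorems of Peixoto and Sotomayor.
\end{abstract}
\maketitle

\section{Introduction}
This paper identifies the bifurcations of a typical family of scalar equations $x'=f(t,x)+\lambda$ when the time dependence is recurrent and nothing is assumed about the shape of $f$ as a function of $x$. It also finds the exact condition on the time dependence under which the answer is the same as for autonomous equations.

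In the autonomous and periodic cases, the answer is the simplest instance of the theorems of Peixoto \cite{peixoto} and Sotomayor \cite{sotomayor}: generically, the bifurcations are isolated saddle-nodes. The proof rests on the Poincar\'e map, which is not available for other types of recurrence. An almost periodic equation may have bounded solutions and no almost periodic one (Opial \cite{opial}), and an attractor and a repeller may collide over a residual set of measure zero (J\"ager \cite{jager}, Fuhrmann \cite{fuhrmann}). The nonautonomous theory, surveyed in \cite{apr}, has therefore obtained complete diagrams under structural hypotheses. For concave equations there is one saddle-node: see Alonso and Obaya \cite{alob}, N\'u\~nez and Obaya \cite{nuob}, and Anagnostopoulou and J\"ager \cite{anja}. Equations with concave derivative are analyzed by Due\~nas, N\'u\~nez and Obaya in \cite{dno}, which is our starting point, and in \cite{dno2}.

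Without such hypotheses, the genericity results that we know concern a single equation or map. Alonso, Obaya and Ortega \cite{aoo} treat limit periodic equations, and Kleptsyn and Volk \cite{klvo} treat interval maps over Markov shifts. Avila, Bochi and Damanik \cite{abd} prove the density of uniform hyperbolicity for certain cocycles, and Wang, Zhou and J\"ager \cite{wzj} and Zhang \cite{zhang} prove that of mode-locking for forced circle maps. In the context of homogenization, Kosygina and Yilmaz \cite{koyi} order the stationary solutions of a general family and express $\lambda$ as a Lipschitz function of their mean. None of these results bounds the number of bifurcations or determines their type.

We use the skewproduct formalism. Let $\sigma\colon(t,\w)\mapsto\w{\cdot}t$ be a minimal flow without periodic orbits on a compact metric space $\Omega$, such as the hull of a recurrent nonperiodic function, and consider
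\begin{equation}\label{eq:family}
x'=f(\w{\cdot}t,x)+\lambda\,,\qquad\w\in\Omega\,.
\end{equation}
The function $f$ belongs to the space $\D^r$ of dissipative functions which are continuous in $\w$ and of class $C^r$ in $x$, defined in Section~\ref{sec:prel}. Our main result, Theorem~\ref{th:equivalence}, states that the following properties are equivalent for $2\le r<\infty$.
\begin{enumerate}[label=\rm(\alph*)]
\item The flow $(\Omega,\sigma)$ has zero mean dimension.
\item For $f$ in an open and dense subset of $\D^r$, the family \eqref{eq:family} has finitely many nonhyperbolic minimal sets, each of them is the critical set of a saddle-node, and the whole diagram is that of an autonomous family $s'=\lambda-H(s)$ given by a Morse function $H$.
\item The functions $f$ such that all the minimal sets of $x'=f(\w{\cdot}t,x)$ are hyperbolic are dense in $\D^r$.
\end{enumerate}
Near each bifurcation in (b), a change of variables makes the equation strictly convex or strictly concave. So, the concave theory provides the local model of every generic bifurcation. As far as we know, (b) is new even for quasiperiodic equations with two frequencies, and no condition on the frequencies or on the number of ergodic measures is needed. We point out two limits of the result. The parameter is additive, and the perturbations are small uniformly in $\w$: when $\Omega$ is a torus, we make no claim about topologies which involve derivatives with respect to $\w$.

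The rest of the paper has five sections. Section~\ref{sec:prel} collects basic facts and shows that the minimal sets of all the equations \eqref{eq:family} form a totally ordered set. Section~\ref{sec:towers} uses zero mean dimension to build towers of orbit segments, on which perturbations can be prescribed segment by segment.

In Section~\ref{sec:branches}, we add to $f$ a small term which oscillates slowly and, in a statistical sense, independently of the base. This erases the small oscillations of the diagram and leaves finitely many hyperbolic branches, joined through narrow zones about which nothing is known. Section~\ref{sec:saddle}, the core of the paper, replaces each of these zones by one saddle-node which survives all small perturbations.

Section~\ref{sec:generic} assembles the global diagram and proves the converse: over every minimal flow with positive mean dimension, the absence of attractive hyperbolic minimal sets is a robust property of some explicit equations.

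\section{Preliminaries}\label{sec:prel}
Subsection~\ref{sub:min} fixes the notation and recalls known facts. Subsections~\ref{sub:barriers} and \ref{sub:mean} contain the comparison and perturbation arguments used throughout, and Subsection~\ref{sub:mdim} recalls the meaning of zero mean dimension.

\subsection{Minimal sets and hyperbolicity}\label{sub:min}
The flow $(\Omega,\sigma)$ is always minimal, without fixed points or periodic orbits, and $\Mi$ is the compact set of its invariant probability measures. We write $C^1_\sigma(\Omega)$ for the continuous maps $\varphi\colon\Omega\to\R$ with a continuous derivative $\varphi'$ along the flow, and we identify such a map with its graph. For $g$ in the set $C^{0,r}$ of functions on $\Omega\times\R$ with jointly continuous derivatives $\partial_x^jg$, $0\le j\le r$, we define
\[
\|g\|_r=\max_{0\le j\le r}\,\sup|\partial_x^jg|\,,\qquad |g|_*=\sup_{m\in\Mi}\int_\Omega\sup_{x\in\R}\big(|g|+|g_x|\big)\,dm\,.
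\]
The space $\D^r$ consists of the $f\in C^{0,r}$ with $\limsup_{|x|\to\infty}\max_\w f_x(\w,x)<0$, with the topology given by $\|f_1-f_2\|_r$. It contains the polynomials in $x$ of odd degree with negative leading coefficient, and the coercive d-concave $C^{0,2}$ functions of \cite{dno}. For $f\in\D^1$, all forward semiorbits of \eqref{eq:family} are bounded. In each argument, $\Omega\times[-R,R]$ denotes a strip whose interior contains all the compact sets involved, and $L$ is a bound for $|f_x|$ on it.

A \emph{minimal set of $f$ with level $\lambda$} is a minimal set of the skewproduct flow defined by \eqref{eq:family}. The \emph{exponents} of a compact set are the numbers $\int f_x\,d\nu$, where $\nu$ is an invariant probability measure concentrated on it. A minimal set is \emph{hyperbolic attractive} (resp.~\emph{repulsive}) if all its exponents are negative (resp.~positive), and an equation is \emph{hyperbolic} if all its minimal sets are. We will use the following facts: see \cite[Subsections 2.3 and 2.4]{dno} and \cite{potzsche}.
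\begin{enumerate}[label=\rm(F\arabic*)]
\item A minimal set $\M$ is delimited by the graphs of two semicontinuous equilibria $\alpha_\M\le\beta_\M$ (maps with invariant graph), which coincide on a residual set. Conversely, a bounded semicontinuous equilibrium determines a minimal set which coincides with its graph over its continuity points. Two different minimal sets of one equation are ordered, where $\M<\M'$ means $\beta_\M<\alpha_{\M'}$.
\item A hyperbolic minimal set is the graph of a map in $C^1_\sigma(\Omega)$. It is uniformly exponentially stable at $\infty$ or at $-\infty$, and has a locally unique hyperbolic continuation under perturbations which are small in $\|\cdot\|_1$. Hence, a compact invariant set whose only minimal subset is hyperbolic is equal to it.
\item If a bounded upper semicontinuous function on a compact positively invariant set has negative integral for all the invariant measures, then its time averages are eventually less than a negative constant, uniformly. This follows by taking limits of empirical measures. In particular, if the fibers of the set are intervals and its exponents are negative, then the fibers are uniformly contracted, and the set contains exactly one minimal set, which is hyperbolic attractive.
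\end{enumerate}
Let $f\in\D^1$. For large $|\lambda|$, the bounded solutions lie in a half-strip where $f_x<0$. So, by (F3), there is just one minimal set, and it is hyperbolic attractive.

Two symmetries will halve several proofs. The change $(x,\lambda)\mapsto(-x,-\lambda)$ reverses both the order and the levels. The \emph{reflection} $(t,x)\mapsto(-t,-x)$ reverses the order, preserves the levels, and exchanges attractive and repulsive sets.

\subsection{Barriers and branches}\label{sub:barriers}
A \emph{path} is a $C^1$ function $x(t)$ together with a point $\w$. Its \emph{levels} (for $f$) are the values of $x'(t)-f(\w{\cdot}t,x(t))$. A \emph{barrier} for $f$ is a minimal set $\M$ of an equation $x'=(f+p)(\w{\cdot}t,x)$ with $p\in C^{0,1}$, and its \emph{levels} are the values of $p$ on $\M$. Every $\varphi\in C^1_\sigma(\Omega)$ is a barrier. By comparison, a path whose levels are at least as large as all those of $\M$ cannot cross $\alpha_\M$ or $\beta_\M$ downwards, and symmetrically. For barriers $\M<\M'$, the \emph{band} $[\M,\M']$ is the compact set $\{(\w,x)\colon\alpha_\M(\w)\le x\le\beta_{\M'}(\w)\}$.

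The first lemma is a topological counterpart of the ordering used in \cite{koyi}, and is close to Proposition 2.1 of \cite{dno}.
\begin{lemma}\label{lem:order}
Let $\M$ and $\M'$ be barriers with levels at most $\mu$ and at least $\mu+\vartheta$, respectively, where $\vartheta>0$. Then $\M<\M'$ or $\M'<\M$, and their fibers are at distance at least $\vartheta/L$. In particular, the minimal sets of $f$, for all the levels together, are totally ordered.
\end{lemma}
\begin{proof}
Let $x(t)$ and $y(t)$ be solutions in $\M$ and $\M'$ over the same base orbit. Then $z=y-x$ satisfies $z'\ge\vartheta-L|z|$, so it crosses any value $c$ with $|c|<\vartheta/L$ only upwards. By (F1), some fiber of the fibered product of $\M$ and $\M'$ is a singleton. Hence this product has a unique minimal subset $\mathcal E$, which is contained in the alpha-limit and omega-limit sets of all its points. By recurrence, either $z\ge\vartheta/L$ on $\mathcal E$ or $z\le-\vartheta/L$ on $\mathcal E$. In the first case, along any orbit of the product, $z>c$ at arbitrarily negative times, and hence at all times. In the second case, $z<c$ at arbitrarily large times, and hence at all times.
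\end{proof}

\begin{lemma}\label{lem:band}
Let $\M<\M'$ be barriers.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\mu$ lies strictly between the levels of $\M$ and those of $\M'$, then $[\M,\M']$ contains minimal sets of $f$ with level $\mu$, and among them there are a highest one and a lowest one, $\Lo_\mu$. If $\M$ has the smaller levels, then $\Lo_\mu$ increases with $\mu$, and $[\M,\Lo_\mu]$ contains no minimal set of $f$ with level greater than $\mu$.
\item Assume that the levels of $\M$ and $\M'$ are less (resp.~greater) than $\mu$, and that $[\M,\M']$ contains no minimal set of $f$ with level $\mu$. Then there is $T_0$ such that any path which starts in the band and has levels at least (resp.~at most) $\mu$ is above (resp.~below) the band from time $T_0$ on.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The band is positively or negatively invariant for the level $\mu$. The complete orbits contained in it form a nonempty compact invariant set, whose delimiters determine the lowest and highest minimal sets by (F1). The last assertions follow by applying this to the bands $[\M,\N]$, where $\N$ has level greater than $\mu$.

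(ii) In the first case, the path can only leave the band upwards, and it cannot return. While it stays in the band, so does the solution with level $\mu$ and the same initial point. If such solutions stayed for arbitrarily long times, the band would contain a complete orbit, and hence a minimal set with level $\mu$.
\end{proof}

A \emph{branch} is a continuous family of hyperbolic minimal sets of $f$ parametrized by an interval of levels. Attractive branches increase with the level, and repulsive ones decrease. The graphs of a branch fill the region that they sweep, so, by Lemma~\ref{lem:order}, no other minimal set of $f$ meets that region.

\subsection{Perturbations which are small in mean}\label{sub:mean}
\begin{lemma}\label{lem:mean}
Assume that $\|g_k\|_1$ is bounded, $|g_k|_*\to0$ and $\lambda_k\to\lambda$.
\begin{enumerate}[label=\rm(\roman*)]
\item Let $\nu_k$ be invariant measures for $x'=f+g_k+\lambda_k$ on a fixed strip, with $\nu_k\to\nu$. Then $\nu$ is invariant for $x'=f+\lambda$, and $\int(f+g_k)_x\,d\nu_k\to\int f_x\,d\nu$. Consequently, any minimal sets $\N_k$ of $f+g_k$ with levels $\lambda_k$ in the strip accumulate, along a subsequence, on a minimal set $\M$ of $f$ with level $\lambda$: each neighborhood of $\M$ eventually meets $\N_k$.
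\item If a branch of $f$ is defined on $[\lambda-\kappa,\lambda+\kappa]$ and $\sup_k\|g_k\|_0<\kappa$, then, for large $k$, the band that it sweeps meets exactly one minimal set of $f+g_k$ with level $\lambda_k$. This set is hyperbolic, of the same type as the branch.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may truncate $f$ outside the strip. By Gronwall's inequality, the $\nu_k$-mean of the distance between the time-$t$ maps of the two equations is at most $te^{Lt}(|g_k|_*+|\lambda_k-\lambda|)$ for $t>0$. This gives the invariance, and the convergence of the exponents is clear. Finally, take $\nu_k$ on $\N_k$ and $\M\subseteq\operatorname{supp}\nu$.

(ii) Let the branch be attractive. For large $k$ the band is positively invariant, and it contains each minimal set that meets it, by Lemma~\ref{lem:order}. By (i) and (F2), any limit of invariant measures on the band is concentrated on the member of the branch with level $\lambda$. So, the exponents of the band are eventually negative, and (F3) applies.
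\end{proof}

\subsection{Mean dimension}\label{sub:mdim}
The flow has \emph{zero mean dimension} if, for all $\ep,\delta>0$, there are arbitrarily large $N$ and finite open covers of $\Omega$, of multiplicity at most $\delta N$, by sets $V$ with $\operatorname{diam}(V{\cdot}t)<\ep$ for all $t\in[0,N]$. This is equivalent to the vanishing of the mean dimension of the time-one map \cite{guji,liwe}. It holds if $\Omega$ has finite dimension or the flow has finite topological entropy \cite{liwe}, and hence for all almost periodic flows. It fails for the suspensions of the minimal homeomorphisms with positive mean dimension constructed in \cite{liwe}.

\section{Towers of Orbit Segments}\label{sec:towers}
As in \cite{abd}, our perturbations will be designed on long orbit segments and then pasted together. This section provides the segments. The first lemma combines Whitney's local sections \cite{whitney} with a one-dimensional version of the Voronoi tilings of \cite{glt}. It holds for any value of the mean dimension.

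\begin{lemma}\label{lem:clock}
For each $M>0$ there are an open set $O\subset\Omega$ and a continuous map $\theta\colon O\to\R$ such that $\theta(\w{\cdot}t)=\theta(\w)+t$ whenever $\w{\cdot}[0,t]\subset O$, and such that, for all $\w$, the set $\{t\colon\w{\cdot}t\notin O\}$ is locally finite with upper density at most $1/M$.
\end{lemma}
\begin{proof}
Fix $\w_0$ and let $G(\w)=\int_0^1\operatorname{dist}(\w{\cdot}t,\w_0)\,dt$. Then $G\in C^1_\sigma(\Omega)$ and $G'(\w_0)>0$. For a small open ball $U$ around $\w_0$, call $t$ a \emph{hitting time} of $\w$ if $\w{\cdot}t\in U$ and $G(\w{\cdot}t)=G(\w_0)$. Hitting times persist and vary continuously under small changes of $\w$. Since there are no periodic orbits, two of them differ by more than $M$ if $U$ is small enough. Let $\rho\colon\Omega\to[0,1]$ be continuous, supported in $U$, and equal to $1$ near $\w_0$. By minimality, there is $M_1$ such that each $\w$ has a hitting time with $|t|\le M_1$ and $\rho(\w{\cdot}t)=1$.

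Consider the hitting times which minimize $t^2+(M_1^2+1)(1-\rho(\w{\cdot}t))$. They satisfy $|t|\le M_1$ and $\w{\cdot}t\in\operatorname{supp}\rho$, so a limit of minimizers for $\w_k\to\w$ is a minimizer for $\w$. Hence the set $O$ of points with a unique minimizer $t(\w)$ is open, and $\theta(\w)=-t(\w)$ is continuous on it.

For the point $\w{\cdot}s$, we minimize $(t-s)^2+(M_1^2+1)(1-\rho(\w{\cdot}t))$ over the hitting times $t$ of $\w$. After subtracting $s^2$, these are affine functions of $s$ with slopes $-2t$. So, the minimizing $t$ is nondecreasing in $s$. It is locally constant while $\w{\cdot}s\in O$, and jumps by more than $M$ at any other time. Since $|t-s|\le M_1$, the assertions follow.
\end{proof}

\begin{definition}
A \emph{tower of height $T$} consists of a set $\Sigma\subset\Omega$ such that $(s,t)\mapsto s{\cdot}t$ is a homeomorphism from $\Sigma\times(0,T)$ onto an open set $W$, a continuous function $\chi\colon\Sigma\to[0,1]$ with compact support, and an open subset $\Sigma_1$ of $\Sigma$ on which $\chi=1$. The segments $s{\cdot}(0,T)$ are the \emph{columns}. They are \emph{full} if $s\in\Sigma_1$, and $W_1$ is the union of the full columns. The tower has \emph{defect $\delta$} if $m(W_1)>1-\delta$ for all $m\in\Mi$.
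\end{definition}
A continuous function on $\Sigma\times(0,T)$ with compact support will be regarded as a continuous function on $\Omega$, equal to zero outside $W$. If $m(W)>1-\delta$ for all $m\in\Mi$, then $\Sigma_1$ and $\chi$ can be chosen so that the defect is $\delta$. Indeed, $\Sigma$ is an increasing union of relatively compact open subsets, and the measure of an open set is a lower semicontinuous function on the compact set $\Mi$.

\begin{proposition}\label{prop:tower}
Let $(\Omega,\sigma)$ have zero mean dimension. Given $T,\delta>0$ and an open cover of $\Omega$, there is a tower of height $T$ and defect $\delta$ such that $\Sigma$ has a finite partition into relatively open sets, each contained in a member of the cover.
\end{proposition}
\begin{proof}
Let $\ep$ be a Lebesgue number of the cover. Take a multiple $N$ of $T$ and an open cover $V_1,\dots,V_p$ of multiplicity $D$, with $\operatorname{diam}(V_j{\cdot}t)<\ep$ for $t\in[0,N]$ and $6T(D+1)<\delta N$. Let $(\psi_j)$ be a subordinate partition of unity, and $s_j=N(\psi_1+\dots+\psi_j)$, $s_0=0$. Apply Lemma~\ref{lem:clock} with $M=N$. If $\w\in O$ and $\theta(\w)\notin N\Z$, let $t(\w)\in(0,N)$ be the residue of $\theta(\w)$ modulo $N$, and let $\pi(\w)=\w{\cdot}(-t(\w))$. Among these points, the conditions
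\[
s_{j-1}(\pi(\w))<t(\w)<s_j(\pi(\w))
\]
define disjoint open sets $O_j$. Let $\Sigma$ be the union of the sets
\[
\Sigma_{j,k}=\{s\colon\ s{\cdot}[0,T]\subset O_j,\ t(s)=kT\}\subset V_j{\cdot}(kT)\,.
\]
The sets $\Sigma_{j,k}{\cdot}(0,T)$ are open and disjoint, and the residue of $\theta$ modulo $T$ recovers $(s,t)$ continuously from $s{\cdot}t$.

Along an orbit, the times at which it is outside $O$ or $\theta\in N\Z$ have upper density at most $3/N$. Between two consecutive such times $\pi$ is constant, so there are at most $D$ further times outside $\bigcup_jO_j$. Thus, the times outside $\bigcup_jO_j$ have upper density at most $3(D+1)/N$. Almost every time at distance greater than $T$ from them belongs to a column. By the ergodic theorem, $m(W)\ge1-6T(D+1)/N>1-\delta$.
\end{proof}

The next result produces a random-looking signal which is almost independent of the base for all the invariant measures at once. It is similar in spirit to the uniform property $\Gamma$ obtained in \cite{kesz}.
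\begin{proposition}\label{prop:signal}
Let $(\Omega,\sigma)$ have zero mean dimension. Let $\Psi_{i,j}$, with $i$ in a finite set and $1\le j\le p$, be bounded upper semicontinuous functions on $\Omega$ such that $p^{-1}\sum_j\int\Psi_{i,j}\,dm<-2c<0$ for all $i$ and all $m\in\Mi$. Given $T>0$ and $\delta\in(0,1/2)$, there are a tower of height $T$ and defect $\delta$ and a continuous map $j\colon\Sigma\to\{1,\dots,p\}$, extended as a constant along each column, such that
\[
\int_{W_1}\Psi_{i,j(\w)}(\w)\,dm\le-c\qquad\text{for all $i$ and all $m\in\Mi$.}
\]
\end{proposition}
\begin{proof}
By (F3), there is $c'>2c$ such that the averages of $p^{-1}\sum_j\Psi_{i,j}$ over all sufficiently long orbit segments are less than $-c'$. Choose $j_1,\dots,j_N$ independently and uniformly at random. By Chebyshev's inequality, if $N$ is large, independently of $\w$, then with positive probability
\[
\sum_{l=1}^N\int_{(l-1)T}^{lT}\Psi_{i,j_l}(\w{\cdot}t)\,dt<-2cNT\qquad\text{for all }i\,.
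\]
By Fatou's lemma, a choice which is valid for $\w$ is valid on a neighborhood of $\w$. Apply Proposition~\ref{prop:tower} to these neighborhoods, with height $NT$. Cut each column into $N$ columns of height $T$, and assign $j_l$ to the $l$-th one. The integral in the statement is then at most $-2c\,m(W_1)$.
\end{proof}

\section{Hyperbolic Branches}\label{sec:branches}
In this section and the next one, $(\Omega,\sigma)$ has zero mean dimension.

\subsection{Averaging over the levels}
Fix $f\in C^{0,1}$ and $\kappa>0$. Let $\M<\M'$ be barriers and let $J$ be a compact interval. We call $(\M,\M',J)$ an \emph{increasing triple} if all the numbers within distance $2\kappa$ of $J$ are greater than the levels of $\M$ and less than those of $\M'$. Given $\vartheta>0$, we then write
\[
\mathcal S_\mu=[\Lo_{\mu-\vartheta},\Lo_{\mu+\vartheta}]\,.
\]
Lemma~\ref{lem:band} gives the following capture property for each fixed $\mu$.
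\begin{enumerate}[label=\rm(C)]
\item There is $T_0$ such that any path which starts in $[\M,\Lo_{\mu+\vartheta}]$, has levels at most $\mu+\vartheta$, stays above $\M$, and has levels at least $\mu-\vartheta/2$ from some time $t_1$ on, lies in $\mathcal S_\mu$ from time $t_1+T_0$ on.
\end{enumerate}
\emph{Decreasing triples}, and their bands $\mathcal S_\mu$, are defined by means of the reflection.

\begin{proposition}\label{prop:average}
Consider finitely many increasing or decreasing triples. There are $c,\vartheta>0$ and a finite set $\Xi\subset[0,\kappa]$ such that, for all $T>0$ and $\delta\in(0,1/2)$, there are a tower of height $T$ and defect $\delta$ and a continuous map $\xi\colon\Sigma\to\Xi$ with the following property.

Take one of the increasing triples and $\mu\in J$. Let $\nu$ be an invariant measure of any scalar equation over $(\Omega,\sigma)$, concentrated on the strip. Assume that $\nu$-almost every orbit lies in $\mathcal S_{\mu+\xi(s)}$ during the interval $[T',T-T']$ of each full column $s{\cdot}(0,T)$. Then
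\[
\int f_x\,d\nu\le-c+4L\,(\delta+T'/T)\,.
\]
For the decreasing triples, the same bound holds for $-\int f_x\,d\nu$.
\end{proposition}
\begin{proof}
Let $\vartheta=\kappa/p$ for a large integer $p$, and $\Xi=\{\vartheta,2\vartheta,\dots,p\vartheta\}$. For an increasing triple, let $k_i(\w)$ be the length of the fiber of $\B_i=[\Lo_{(i-1)\vartheta},\Lo_{(i+2)\vartheta}]$, and let $\Psi_i(\w)$ be the maximum of $f_x$ on that fiber. The function $\Psi_i$ is upper semicontinuous. Along the flow, $k_i'=F_ik_i+3\vartheta$, where $F_i$ is the mean of $f_x$ on the fiber. Since $\log k_i$ is bounded by Lemma~\ref{lem:order}, we get $\int F_i\,dm=-3\vartheta\int k_i^{-1}dm$, as in \cite[Subsection 5.2]{dno}. Let $\varpi$ be a concave nondecreasing modulus of continuity of $f_x$ with respect to $x$ on the strip. Then
\[
\int\Psi_i\,dm\le\int\Big(\varpi(k_i)-\frac{3\vartheta}{k_i}\Big)\,dm\,,
\]
and the integrand is a concave increasing function of $k_i$. No point belongs to more than four bands $\B_i$, so $\sum_ik_i\le8R$. By Jensen's inequality,
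\[
\frac1p\sum_{j=1}^p\int\Psi_{i+j}\,dm\le\varpi\Big(\frac{8R}p\Big)-\frac{3\kappa}{8R}<-\frac{\kappa}{4R}
\]
if $p$ is large. The same holds for the decreasing triples, with $-f_x$ in place of $f_x$. We apply Proposition~\ref{prop:signal} with $c=\kappa/(8R)$ to all these families together, for the indices $i$ such that $[i\vartheta,(i+1)\vartheta]$ meets $J$, and set $\xi=j\vartheta$. If $\mu\in[i\vartheta,(i+1)\vartheta]$, then $\mathcal S_{\mu+j\vartheta}\subseteq\B_{i+j}$, and the bound follows.
\end{proof}

\subsection{The diagram at a coarse scale}
In the next statement, it is essential that $n$ and $\eta$ do not depend on $\kappa$.
\begin{theorem}[Finitely many branches]\label{th:branches}
Let $f\in\D^1$ and $\ep\in(0,1)$. There are an integer $n\ge0$ and $\eta>0$ such that, for each $\kappa\in(0,\eta/10)$, there are $h\in C(\Omega)$ with $0\le h\le\ep$ and numbers $\mu_0=-\infty,\mu_1,\dots,\mu_{2n},\mu_{2n+1}=\infty$ with $(-1)^i(\mu_{i+1}-\mu_i)>\eta$, for which the following holds.
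\begin{enumerate}[label=\rm(\roman*)]
\item The function $f+h$ has ordered branches $\Gamma_0<\dots<\Gamma_{2n}$, attractive for even indices and repulsive for odd ones. The levels of $\Gamma_i$ are the numbers between $\mu_i$ and $\mu_{i+1}$ at distance at least $3\kappa$ from both.
\item Any other minimal set of $f+h$ lies between $\Gamma_{i-1}$ and $\Gamma_i$ for some $i$, and its level belongs to $(\mu_i-3\kappa,\mu_i+3\kappa)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: the large oscillations of the diagram.} Take $\Lambda$ such that, if $|\lambda|\ge\Lambda-4$ and $h\in C(\Omega,[0,1])$, then $f+h$ has a unique minimal set with level $\lambda$, and it is hyperbolic attractive. An \emph{$\ell$-zigzag} is a chain $\M_0<\dots<\M_{2n+1}$ of minimal sets of $f$ whose levels satisfy
\[
\lambda_0=-\Lambda\,,\qquad\lambda_{2n+1}=\Lambda\,,\qquad(-1)^i(\lambda_{i+1}-\lambda_i)>\ell\,.
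\]
By Lemma~\ref{lem:band}(i) and the uniqueness, $|\lambda_i|\le\Lambda-4$ for $1\le i\le2n$, and all the minimal sets in $[\M_0,\M_{2n+1}]$ have levels in $[-\Lambda,\Lambda]$.

By Lemma~\ref{lem:order}, the largest possible $n$ is finite. It is a nonincreasing function of $\ell$, so it is constant on some interval $[\ell-\eta,\ell+\eta]\subset(0,\ep/2)$. This fixes $\ell$, $\eta$ and $n$. Among the $(\ell+\eta)$-zigzags with this $n$, choose one for which $\sum|\lambda_{i+1}-\lambda_i|$ is within $\kappa$ of the supremum. The minimal sets of $f$ have two properties.
\begin{enumerate}[label=\rm(Z\arabic*)]
\item For $1\le i\le 2n$, those in $[\M_{i-1},\M_{i+1}]$ have level at most $\lambda_i+\kappa$ if $i$ is odd, and at least $\lambda_i-\kappa$ if $i$ is even.
\item If $\M<\M'$ lie in $[\M_i,\M_{i+1}]$ and have levels $\lambda$ and $\lambda'$, then $(-1)^i(\lambda-\lambda')\le\ell-\eta+\kappa$.
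\end{enumerate}
If (Z1) failed, replacing $\M_i$ would increase the sum by more than $2\kappa$. If (Z2) failed, inserting $\M$ and $\M'$ would give, in view of (Z1), an $(\ell-\eta)$-zigzag with a larger $n$.

For $1\le i\le2n$, define $\mu_i=\lambda_i-\ell$ if $i$ is odd and $\mu_i=\lambda_i$ if $i$ is even. Let $I_i$ be the interval of levels described in (i), intersected with $[2-\Lambda,\Lambda-2]$.

\emph{Step 2: the perturbation.} The triples $(\M_i,\M_{i+1},I_i+\ell)$ are increasing for even $i$ and decreasing for odd $i$. For a large integer $k$, apply Proposition~\ref{prop:average} to them with $T=k^2$ and $\delta=1/k$. Define
\[
h(s{\cdot}t)=\chi(s)\,(\ell+\xi(s))\,\beta(t)\,,
\]
where $\beta$ is continuous with values in $[0,1]$, vanishes on $[0,k]\cup[T-k,T]$, and equals $1$ on $[k+1,T-k-1]$. Then $0\le h\le\ell+\kappa<\ep$.

Let $i$ be even. For $\lambda\in I_i$, the band $[\M_i,\M_{i+1}]$ is positively invariant for $x'=f+h+\lambda$. We claim that, if $k$ is large, its exponents are negative for all $\lambda\in I_i$. Otherwise, there are levels $\lambda^{(k)}\to\lambda$ and invariant measures with nonnegative exponent, along a subsequence. By (Z2), the minimal sets of $f$ in $[\Lo_{\lambda+\ell},\M_{i+1}]$ have level at least $\lambda+\eta-\kappa>\lambda+\kappa$. By Lemma~\ref{lem:band}(ii), for large $k$, every solution in the band is below $\Lo_{\lambda+\ell}$ after the first $k$ units of time of a full column. By (C), it lies in $\mathcal S_{\lambda+\ell+\xi(s)}$ during $[k+1+T_0,T-k-1]$, with $T_0$ independent of $k$. Proposition~\ref{prop:average} shows that the exponents are at most $-c+o(1)$, a contradiction.

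By (F3), the band contains exactly one minimal set of $f+h$ for each level in $I_i$, and these sets form an attractive branch $\Gamma_i$. The reflection gives the repulsive branches for odd $i$. We extend $\Gamma_0$ and $\Gamma_{2n}$ by the unique minimal sets with $|\lambda|>\Lambda-2$.

\emph{Step 3: the remaining minimal sets.} Let $\N$ be a minimal set of $f+h$ with level $\lambda\in[2-\Lambda,\Lambda-2]$. It is a barrier for $f$ with levels in $[\lambda,\lambda+\ell+\kappa]$. By the choice of $\Lambda$, it lies between $\M_0$ and $\M_{2n+1}$. Call the index $i$ \emph{active} if $(-1)^i(\lambda-\mu_i)\ge3\kappa$, so that $0$ and $2n+1$ are active. By Lemma~\ref{lem:order}, $\N$ is above or below each $\M_i$ with $i$ active. Since $\eta>6\kappa$, both neighbors of an inactive index are active.

If $\N$ lies between $\M_i$ and $\M_{i+1}$ with both indices active, then $\lambda\in I_i$ and $\N$ belongs to $\Gamma_i$. Otherwise, $\N\subset[\M_{i-1},\M_{i+1}]$ for an inactive $i$. Suppose that $|\lambda-\mu_i|\ge3\kappa$. If $i$ is odd, the solutions have levels at least $\lambda_i+3\kappa$ in the middle part of each full column. If $i$ is even, they have levels at most $\lambda_i-3\kappa$ in its first part. In both cases, (Z1) and Lemma~\ref{lem:band}(ii) expel them from the band if $k$ is large, which is impossible. Hence $|\lambda-\mu_i|<3\kappa$.

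Finally, let $i$ be odd, the even case being symmetric. By Lemma~\ref{lem:band}(i), $f+h$ has a minimal set with level $\mu_i-3\kappa$ between $\M_{i-1}$ and $\N$, and another one between $\N$ and $\M_{i+1}$. By the above, these two sets belong to $\Gamma_{i-1}$ and $\Gamma_i$, of which they are the endpoints. So $\N$ lies between these branches.
\end{proof}

\begin{corollary}\label{cor:dense}
For each $f\in\D^1$, the functions $h\in C(\Omega)$ such that $x'=f(\w{\cdot}t,x)+h(\w{\cdot}t)$ is hyperbolic form an open and dense set.
\end{corollary}
\begin{proof}
Openness follows from Lemma~\ref{lem:mean}. For density, apply Theorem~\ref{th:branches} to $f+h_0$, for any $h_0\in C(\Omega)$, with $12n\kappa<\ep$. Some $\lambda\in[0,\ep]$ avoids all the intervals in (ii), and $f+h_0+h+\lambda$ defines a hyperbolic equation.
\end{proof}

\section{Saddle-Node Bifurcations}\label{sec:saddle}
In this section, $2\le r<\infty$. Subsection~\ref{sub:stable} gives a quantitative criterion for the presence of a stable saddle-node. Subsection~\ref{sub:parabolic} creates such a saddle-node between two consecutive branches of Theorem~\ref{th:branches}, and Subsection~\ref{sub:reset} removes the remaining bifurcations between them.

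\subsection{A criterion for a stable saddle-node}\label{sub:stable}
\begin{definition}\label{def:sn}
The minimal sets of $f$ with level at least $\lambda_1$ contained in a band $\B$ form a \emph{convex saddle-node} with \emph{critical level} $\lambda_0>\lambda_1$ if the following holds.
\begin{enumerate}[label=\rm(\roman*)]
\item They consist of a nonhyperbolic set $\M$ with level $\lambda_0$, called the \emph{critical set}, an attractive branch $\ma_\lambda<\M$ and a repulsive branch $\mr_\lambda>\M$, both defined for $\lambda\in[\lambda_1,\lambda_0)$.
\item There is a change of variables, of M\"obius type in $x$ and with coefficients in $C^1_\sigma(\Omega)$, which makes the right-hand side of the equation strictly convex in the state variable on $[\ma_{\lambda_1},\mr_{\lambda_1}]$, for all $\lambda\in[\lambda_1,\lambda_0]$.
\end{enumerate}
\emph{Concave saddle-nodes} are obtained by the change $(x,\lambda)\mapsto(-x,-\lambda)$.
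\end{definition}
The monotone limits of $\ma_\lambda$ and $\mr_\lambda$ as $\lambda\uparrow\lambda_0$ are semicontinuous equilibria, and both determine $\M$ by (F1). So, the two branches collide on a residual set, as in the saddle-node bifurcations of \cite{nuob,dno}.

\begin{definition}\label{def:par}
Let $\mb_-<\mb_+$ belong to $C^1_\sigma(\Omega)$ and let $\B=[\mb_-,\mb_+]$. A map $\varphi\in C^1_\sigma(\Omega)$ with graph in $\B$ is a \emph{parabolic graph} of $f\in C^{0,2}$, with constants $K,S>0$, if the following holds.
\begin{enumerate}[label=\rm(P\arabic*)]
\item The levels of $\mb_-$ and $\mb_+$ are at most $-1/K$.
\item $\varphi'=f(\cdot,\varphi)$, and there is $w\in C^1_\sigma(\Omega)$ with $w'=f_x(\cdot,\varphi)\,w$ and $1/K\le w\le K$.
\item $\int_0^Sw(\w{\cdot}t)\,q(\w{\cdot}t,x(t))\,dt\ge1/K$ for every path in $\B$ with levels in $[-1/K,1/K]$, where
\[
q(\w,x)=\int_0^1(1-s)\,f_{xx}\big(\w,\varphi(\w)+s(x-\varphi(\w))\big)\,ds\,.
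\]
\end{enumerate}
\end{definition}
Along a path with level $p(t)$, the difference $y=x-\varphi$ satisfies $y'=f_x(\cdot,\varphi)\,y+qy^2+p$. Hence, as long as $y\ne0$,
\begin{equation}\label{eq:V}
V=-\frac wy\qquad\text{satisfies}\qquad V'=wq+\frac{p\,V^2}{w}\,.
\end{equation}

\begin{proposition}\label{prop:stable}
Let $f$ have a parabolic graph in $\B$. For all sufficiently small $d>0$ the following holds: if $\|g\|_2<d$, then the minimal sets of $f+g$ in $\B$ with level at least $-d$ form a convex saddle-node, whose critical level satisfies $|\lambda_0|\le\|g\|_0$. The admissible size of $d$ depends only on $K$, $S$, bounds for $f_x$ and $f_{xx}$ on the strip, and a modulus of continuity of $f_{xx}$ with respect to $x$.
\end{proposition}
\begin{proof}
Let $q_0(\w)=q(\w,\varphi(\w))$ and $N(\w)=\int_0^S(1-t/S)(wq_0)(\w{\cdot}t)\,dt$. Then $wq_0+N'$ is the average of $wq_0$ over $[0,S]$, so it is at least $1/(KS)$. In the variable
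\[
z=-\frac1{V+N}=\frac{y}{w-Ny}\,,
\]
the equation $x'=f+g+\lambda$ becomes $z'=G(\w{\cdot}t,z,\lambda)$, with $G_\lambda=\partial z/\partial y>0$. For $g=0$ and $\lambda=0$ we have $G=z^2(wq+N')$, whose second derivative at $z=0$ is at least $2/(KS)$. Hence there is $\rho>0$ such that $G_{zz}>0$ whenever $|y|$, $|\lambda|$ and $\|g\|_2$ are at most $\rho$. Here $\rho$ depends only on the listed data, since these bound $w$, $1/w$, $w'$, $N$ and $N'$. We take $d\le\min\{\rho,1/(4K)\}$.

Next, we check that the minimal sets in $\B$ with $|\lambda|\le d$ lie in $\{|y|<\rho\}$. Let $C$ bound $|wq|$ on $\B$, let $V_0=K/\rho+(C+1)S$, and require $2dKV_0^2\le\min\{1,1/(2KS)\}$. Suppose that a solution contained in $\B$ has $y(0)\ge\rho$, so that $V(0)\in[-K/\rho,0)$. By \eqref{eq:V} and (P3), $|V|\le V_0$ on $[0,S]$ and $V(S)\ge V(0)+1/(2K)$. Thus $y$ does not vanish on $[0,S]$, and again $V(S)\in[-K/\rho,0)$. Iterating this leads to a contradiction. If $y(0)\le-\rho$, the same argument applies backwards in time.

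If $\B$ contained a minimal set with level greater than $\|g\|_0$, then, by (P1) and Lemma~\ref{lem:band}(i), it would contain one with level in $(\|g\|_0,d\,]$. By Lemma~\ref{lem:order}, $V$ would be bounded on it, whereas $V'\ge wq$. This contradicts (P3). On the other hand, there are minimal sets between $\mb_-$ and $\varphi$ for all the levels in $[-d,-\|g\|_0)$. By compactness, there is a largest level $\lambda_0$ in $\B$, and $|\lambda_0|\le\|g\|_0$.

The rest is the convexity argument of \cite{alob,nuob}. Let $\M_1\ne\M_2$ be minimal sets in $\B$ with levels $-d\le\lambda_1\le\lambda_2$. They are ordered, and solutions $z_1$ and $z_2$ in them satisfy
\[
(z_2-z_1)'\ge G_z(\w{\cdot}t,z_1,\lambda_1)\,(z_2-z_1)+c
\]
for some $c>0$. We divide by $z_2-z_1$ and average. Since the change of variables preserves the exponents, $\M_1$ is hyperbolic attractive if $\M_1<\M_2$, and hyperbolic repulsive if $\M_2<\M_1$. A hyperbolic set would persist for larger levels, so there is exactly one minimal set $\M$ with level $\lambda_0$, and it is nonhyperbolic. For each $\lambda\in[-d,\lambda_0)$, Lemma~\ref{lem:band}(i) provides a minimal set on each side of $\M$. There is only one on each side, since otherwise one of them would be both attractive and repulsive.
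\end{proof}

\subsection{Construction of a parabolic graph}\label{sub:parabolic}
\begin{definition}
Let $0<200\kappa\le\eta$. A \emph{turning band} of $f$ with constants $(\eta,\kappa)$ is a band $\B=[\mb_-,\mb_+]=[\ma_{-\eta},\mr_{-\eta}]$, where $\ma_\lambda<\mr_\lambda$ are an attractive and a repulsive branch defined for $\lambda\in[-\eta,0]$, such that all the other minimal sets of $f$ in $\B$ have levels in $(0,\kappa)$.
\end{definition}
\begin{proposition}\label{prop:parabolic}
Let $\B$ be a turning band of $f\in C^{0,r}$, and let $\ep>0$. There is $g\in C^{0,r}$ with $\|g\|_r\le3\kappa$ and $|g|_*<\ep$ such that $f+g$ has a parabolic graph in $\B$.
\end{proposition}
The proof requires the following lemma. It corrects a linear coefficient which is small in mean, while keeping the corresponding weight bounded from above.
\begin{lemma}\label{lem:weight}
Let $u\in C(\Omega)$ and $\varrho>0$ satisfy $\int|u|\,dm\le\varrho/4$ for all $m\in\Mi$. There is $v\in C^1_\sigma(\Omega)$ with $0<v\le1$, $|v'/v-u|\le\varrho$, and $\int v\,dm\ge3/4$ for all $m\in\Mi$.
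\end{lemma}
\begin{proof}
Write $u=u^+-u^-$ with $u^\pm=\max\{\pm u,0\}$, and define
\[
\frac1{v_-(\w)}=\varrho\int_{-\infty}^0\exp\Big(\int_s^0\big(u^-(\w{\cdot}t)-\varrho\big)\,dt\Big)\,ds\,.
\]
The integral converges uniformly by (F3). We have $0<v_-\le1$ and $v_-'/v_-=-u^-+\varrho(1-v_-)$. Reversing time, we obtain $v_+$ with $0<v_+\le1$ and $v_+'/v_+=u^+-\varrho(1-v_+)$. Integration gives $\varrho\int(1-v_\pm)\,dm=\int u^\pm\,dm$. So, $v=v_-v_+$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parabolic}]
Only the values of $f$ on $\B$ matter. Above and below $\B$, we replace $f(\w,x)$ by $f(\w,\mb_\pm+\varsigma(x-\mb_\pm))$, where $\varsigma$ is smooth, compactly supported, equal to the identity near $0$, and so small that $L|\varsigma|\le\eta/2$. Now $f$, $f_x$ and $f_{xx}$ are bounded and uniformly continuous. Outside $\B$, the paths with nonnegative levels move upwards relative to $\mb_\pm$ with speed at least $\eta/2$.

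Write $\ma=\ma_0$ and $\mr=\mr_0$. We apply Lemma~\ref{lem:band}(ii) to the bands delimited by $\mb_\pm$ and the continuations of $\ma$ and $\mr$. It shows that, for any $\zeta>0$, the solutions of $x'=f$ which start in a compact subset of $\{x\le\mr-\zeta\}$ converge uniformly to $\ma$, and those which start in $\{x\ge\mr+\zeta\}$ tend uniformly to $\infty$.

For an increasing $C^2$ diffeomorphism $P$ of $\R$, we use divided differences to define
\[
\Delta(P,x_0,x)=\frac{P[x_0,x_0,x]}{P[x_0,x]}=\frac1{x-x_0}-\frac{P'(x_0)}{P(x)-P(x_0)}\,.
\]
The first expression shows that $\Delta$ is defined for $x=x_0$, and that it depends continuously on $P$ in the $C^2$ norm while $P'$ is bounded away from zero. It is nonnegative if $P$ lies above its tangent line at $x_0$. The second expression gives
\begin{equation}\label{eq:cocycle}
\Delta(P_2\circ P_1,x_0,x)=\Delta(P_1,x_0,x)+P_1'(x_0)\,\Delta(P_2,P_1(x_0),P_1(x))\,.
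\end{equation}

\emph{Step 1: a tangency on each long segment.} Since $\B$ has no minimal set with level $\kappa$, there are $\tau>1$ and a continuous $\beta_0\colon\R\to[0,1]$ supported in $(1,\tau)$ such that every solution of $x'=f+\kappa\beta_0(t)$ which starts above $\ma-1$ is above $\mb_+$ at time $\tau$. Let $\zeta\in(0,1)$ be small. For $\gamma\in[0,\kappa]$, let $U_\gamma$ be the time-$T$ map of $x'=f(\w{\cdot}t,x)+\gamma\beta_0(t)$, and let
\[
P_\gamma(y)=U_\gamma(\ma(\w)+y)-\ma(\w{\cdot}T)\,.
\]
If $T$ is large, independently of $\w$ and $\gamma$, the preceding remarks give $P_\gamma(y)>y$ for $y\le-\zeta$ and for $y\ge3R$, and $P_\kappa(y)>y$ for all $y$. Also $P_0(0)=0$. Therefore, for some $\gamma\in[0,\kappa)$, we have $P_\gamma(y)\ge y$ for all $y$, with equality at a point $y_*\in(-\zeta,3R)$. In particular, $P_\gamma'(y_*)=1$.

Moreover, $y_*<\zeta$ if $T$ is large. Suppose otherwise, and consider the solutions corresponding to $y_*$ and $y_*-\zeta/2$. At time $\tau$ they differ by at least $2\zeta'=e^{-L\tau}\zeta/2$. The first one is then below $\mr+\zeta'$, since $P_\gamma(y_*)<3R$. So, the second one is below $\mr-\zeta'$. This yields $P_\gamma(y_*-\zeta/2)\le\zeta/4<y_*-\zeta/2$, which is impossible.

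Let $x_*(t)$ be the solution corresponding to $y_*$. It is at distance $O(\zeta)$ from $\ma(\w{\cdot}t)$ on $[0,1]\cup[T-1,T]$. Using cutoff functions of a fixed shape, we interpolate to get a path $\tilde x$ which equals $\ma(\w{\cdot}t)$ on $[0,1/4]\cup[T-1/4,T]$ and $x_*$ on $[1,T-1]$. Its level $p(t)$ is $\gamma\beta_0(t)$ on $[1,T-1]$, and $O(\zeta)$ elsewhere. Fix a continuous $\beta\ge0$ supported in $(1/4,1)$ with integral $1$, and a small $\kappa_1>0$ independent of $\zeta$. Define
\[
g_\w(t,x)=p(t)+\beta(t)\Big(\ell\tanh(x-\tilde x(t))+\kappa_1\tanh^2(x-\tilde x(t))\Big),
\]
where $\ell=-\int_0^Tf_x(\w{\cdot}t,\tilde x(t))\,dt$. Since $P_\gamma'(y_*)=1$, we have $\ell=O(\zeta)$. So, $\|g_\w\|_r\le\kappa$ for small $\kappa_1$ and $\zeta$, and $g_\w$ vanishes for $t\in[\tau,T-1]$. We claim that, for small $\zeta$, there is $c>0$ independent of $\w$ such that the time-$T$ map $P_\w$ of $x'=f(\w{\cdot}t,x)+g_\w(t,x)$ satisfies
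\begin{equation}\label{eq:central}
\begin{gathered}
P_\w(\ma(\w))=\ma(\w{\cdot}T)\,,\qquad P_\w'(\ma(\w))=1\,,\\
\Delta(P_\w,\ma(\w),x)\ge2c\quad\text{for }(\w,x)\in\B\,.
\end{gathered}
\end{equation}

The two equalities hold because $\tilde x$ is a solution and by the choice of $\ell$. To prove the inequality, write $P_\w=\Theta_2\circ U_\gamma\circ\Theta_1$. Here $\Theta_1$ is the perturbed transition map over $[0,1]$ followed by the inverse of the unperturbed one, and $\Theta_2$ is the inverse of the unperturbed transition map over $[T-1,T]$ followed by the perturbed one. Then $\Theta_1(\ma(\w))=x_*(0)$. As $\zeta\to0$, uniformly in $\w$ and in the $C^2$ norm, $\Theta_2$ approaches the identity, and $\Theta_1$ approaches the map $\Theta$ which corresponds to the perturbation $\kappa_1\beta(t)\tanh^2(x-\ma(\w{\cdot}t))$. This map fixes $\ma(\w)$ with derivative $1$, and Gronwall's inequality gives $\Theta(x)-x\ge c_0(x-\ma(\w))^2$ on $\B$, with $c_0>0$. So, $\Delta(\Theta,\ma(\w),x)$ has a positive lower bound on $\B$. Since $\Delta(U_\gamma,x_*(0),\cdot)\ge0$, the claim follows from \eqref{eq:cocycle}. We now fix $\zeta$ and a large $T$.

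\emph{Step 2: pasting the segments.} There is $\varrho_1>0$, independent of $\w$, such that the inequality in \eqref{eq:central} persists, with $c$ in place of $2c$, if the equation on $[0,T]$ is changed by at most $\varrho_1$ in $\|\cdot\|_2$ and the points $\ma(\w)$ and $x$ are moved by at most $\varrho_1$. Choose $\varrho\in(0,1/T)$ with $\varrho\|\tanh\|_r\le\min\{\varrho_1/2,\kappa\}$.

Let $\beta_T\colon\R\to[0,1]$ be continuous, supported in $(0,T)$, and equal to $1$ on $[1/4,T-1/4]$. Given $\w,s\in\Omega$ and $\chi\in[0,1]$, consider
\begin{equation}\label{eq:column}
x'=f(s{\cdot}t,x)+\chi\,g_\w(t,x)+\gamma\,\beta_T(t)\,.
\end{equation}
By comparison with $\ma$, there is a unique $\gamma\in[-\kappa,\kappa]$ for which the solution starting at $\ma(s)$ ends at $\ma(s{\cdot}T)$. By uniqueness, $\gamma$ is continuous in $(s,\chi)$. It vanishes if $\chi=0$ and if $(s,\chi)=(\w,1)$. Hence each $\w$ has a neighborhood such that, for $s$ in it and $\chi=1$:
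\begin{itemize}
\item equation \eqref{eq:column} is within $\varrho_1/2$ of the one for $s=\w$ in $\|\cdot\|_2$, and $|\gamma|\le1/T$;
\item the values of $\ma$ and $\mb_\pm$ at $s$ and at $\w$ differ by at most $\varrho_1$;
\item the time-$T$ map $P$ satisfies $|\log P'(\ma(s))|\le\varrho T/16$.
\end{itemize}
Apply Proposition~\ref{prop:tower} to these neighborhoods, with a defect $\delta$ to be chosen. On the column over $s$ we use \eqref{eq:column}, with $\chi=\chi(s)$ and with the point $\w$ associated to the piece of $\Sigma$ which contains $s$. This defines $g^0\in C^{0,r}$ with
\[
\|g^0\|_r\le2\kappa\,,\qquad|g^0|_*\le\frac{2\kappa(\tau+1)+1}{T}+4\kappa\delta\,.
\]
Let $\varphi$ be the solution starting at $\ma(s)$ on each column, and $\varphi=\ma$ elsewhere. Then $\varphi\in C^1_\sigma(\Omega)$ and $\varphi'=(f+g^0)(\cdot,\varphi)$. Its graph lies in $\B$, since $\mb_\pm$ can only be crossed upwards.

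\emph{Step 3: the linear coefficient.} Let $u_1=(f+g^0)_x(\cdot,\varphi)$, which is bounded by $L_1=L+\kappa$. Take $S_0=32L_1T/\varrho$, and define
\[
u(\w)=\frac1{S_0}\int_0^{S_0}u_1(\w{\cdot}t)\,dt\,,\qquad w_0(\w)=\exp\Big(-\int_0^{S_0}\Big(1-\frac t{S_0}\Big)u_1(\w{\cdot}t)\,dt\Big).
\]
Then $w_0'/w_0=u_1-u$ and $|\log w_0|\le L_1S_0$. The integral of $u_1$ over a full column is at most $\varrho T/16$ in absolute value. Therefore, for small $\delta$,
\[
\int|u|\,dm\le\frac\varrho{16}+\frac{2L_1T}{S_0}+L_1\delta\le\frac\varrho4\,.
\]
Let $v$ be given by Lemma~\ref{lem:weight}, and set
\[
w=vw_0\,,\qquad g=g^0+(w'/w-u_1)\tanh(x-\varphi)\,.
\]
Since $|w'/w-u_1|\le\varrho$, we have $\|g\|_r\le3\kappa$, and $|g|_*<\ep$ for large $T$ and small $\delta$. Conditions (P1) and (P2) hold for $f+g$ and large $K$. In addition,
\begin{equation}\label{eq:w}
w\le e^{L_1S_0}\qquad\text{and}\qquad\int w\,dm\ge\tfrac34\,e^{-L_1S_0}\,,
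\end{equation}
and these bounds do not depend on $\delta$.

Let $q$ be associated to $f+g$ and $\varphi$. Consider a solution of $x'=f+g$ in $\B$, and a full column over $s$ with time-$T$ map $P$. By \eqref{eq:V} and the choice of $\varrho_1$,
\[
\int_0^Twq\,dt=w(s)\,\Delta(P,\ma(s),x(0))\ge c\,w(s)\ge c_1\int_0^Tw\,dt\,,
\]
with $c_1=cT^{-1}e^{-(L_1+1)T}$. Hence any invariant measure $\nu$ of $x'=f+g$ on $\B$, with projection $m$, satisfies
\[
\int wq\,d\nu\ge c_1\int w\,dm-\big(c_1+\sup|q|\big)\,\delta\sup w\,.
\]
By \eqref{eq:w}, this is positive if $\delta$ is small. Finally, suppose that (P3) failed for $S=k$ and $K=k$, for all large $k$. Then the empirical measures of the corresponding paths would accumulate on an invariant measure on $\B$ with $\int wq\,d\nu\le0$. So (P3) holds, and $\varphi$ is a parabolic graph.
\end{proof}

\subsection{Removal of the other bifurcations}\label{sub:reset}
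Proposition~\ref{prop:stable} now controls the levels in an interval $[-d_0,\infty)$, but $d_0$ may be much smaller than $\kappa$. To treat the levels between $-4\kappa$ and $-d_0$, we insert rare events which amplify any decrease of the level and do not destroy the parabolic graph.

\begin{theorem}[A single saddle-node]\label{th:single}
Let $\B$ be a turning band of $f\in C^{0,r}$ with constants $(\eta,\kappa)$, and let $\ep>0$. There are $g\in C^{0,r}$ with $\|g\|_r\le10\kappa$ and $|g|_*<\ep$, and $d\in(0,\kappa)$, such that:
\begin{enumerate}[label=\rm(\roman*)]
\item if $\|\tilde g-g\|_2<d/2$, the minimal sets of $f+\tilde g$ in $\B$ with level at least $-d$ form a convex saddle-node;
\item the minimal sets of $f+g$ in $\B$ with level in $[-20\kappa,-d\,]$ are hyperbolic.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $F=f+g_1$ be given by Proposition~\ref{prop:parabolic}, with parabolic graph $\varphi$, weight $w$ and constants $K,S$. Let $d_0<\kappa$ be admissible for $F$ in Proposition~\ref{prop:stable}. Then $F$ has no minimal set in $\B$ with positive level. If $|g_1|_*<\ep/2$ is small enough, Lemma~\ref{lem:mean} and Proposition~\ref{prop:stable} show the following. For each
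\[
\lambda\in[-20\kappa,-4\kappa]\cup[-d_0,0)\,,
\]
the function $F$ has exactly two minimal sets in $\B$ with level $\lambda$: an attractive one below $\varphi$ and a repulsive one above it. From now on, $\ma_\lambda$ and $\mr_\lambda$ denote these sets, and the levels of paths refer to $F$.

\emph{Step 1: the amplifier.} By Lemma~\ref{lem:band}(ii), there are $\tau_1$ and a continuous $\beta_1\colon\R\to[0,1]$ supported in $(0,\tau_1)$ such that the solutions of $x'=F+\kappa\beta_1(t)$ which start on $\varphi$ are above $\mr_{-5\kappa}$ at time $\tau_1$. For a large $\tau$, let $\beta_2\colon\R\to[0,1]$ be continuous, supported in $(\tau_1,\tau)$, and equal to $1$ on $[\tau_1+1,\tau-1]$. Given $s\in\Omega$ and $\chi\in[0,1]$, consider the control
\[
p_s(t)=\gamma\,\beta_1(t)-5\kappa\chi\,\beta_2(t)\,,
\]
and let $\tilde\varphi_s$ solve $x'=F(s{\cdot}t,x)+p_s(t)$ with $\tilde\varphi_s(0)=\varphi(s)$. Under these controls, a solution which rises above $\mr_{-5\kappa}$ stays above it. So, there is a unique $\gamma\in[0,\kappa]$ such that $\tilde\varphi_s(\tau)=\varphi(s{\cdot}\tau)$. It is continuous in $(s,\chi)$ and vanishes for $\chi=0$. For this $\gamma$, the solution $\tilde\varphi_s$ stays between $\mb_-$ and $\mr_{-5\kappa}$. We fix $\tau$ so large that the following holds.
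\begin{enumerate}[label=\rm(A)]
\item If $\chi=1$, any path in $\B$ with $x(0)\le\varphi(s)$ and levels at most $p_s(t)-d_0/2$ is below $\ma_{-4\kappa}$ at time $\tau-1$.
\end{enumerate}
To see that this is possible, note that $z=\tilde\varphi_s-x\ge0$ satisfies $z'\ge d_0/2-Lz$. So, at time $\tau_1+1$, the path is below $\mr_{-5\kappa}-\zeta$, with $\zeta>0$ independent of $\tau$. Choose $\mu\in(-5\kappa,-4\kappa)$ with $\mr_\mu>\mr_{-5\kappa}-\zeta$. On $[\tau_1+1,\tau-1]$ the levels of the path are at most $-5\kappa$, and Lemma~\ref{lem:band}(ii), applied to $[\ma_\mu,\mr_\mu]$, gives (A).

\emph{Step 2: persistence of the parabolic graph.} Consider any tower of large height $T$. In the first $\tau$ units of time of each column we place the above control, with $\chi=\chi(s)$. In the last $\tau$ units we place the control given by the same construction after the reflection. We call these intervals \emph{windows}. This defines $p\in C(\Omega)$ with $|p|\le5\kappa$, and $\tilde\varphi\in C^1_\sigma(\Omega)$ with $\tilde\varphi'=F(\cdot,\tilde\varphi)+p$. Outside the windows, whose union has measure at most $2\tau/T$, we have $p=0$ and $\tilde\varphi=\varphi$. Let $u=F_x(\cdot,\tilde\varphi)-F_x(\cdot,\varphi)$, and
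\[
\ell(\w)=-\frac1T\int_0^Tu(\w{\cdot}t)\,dt\,,\qquad Y(\w)=-\int_0^T\Big(1-\frac tT\Big)u(\w{\cdot}t)\,dt\,.
\]
Then $Y'=u+\ell$, $|Y|\le8L\tau$ and $|\ell|\le8L\tau/T$. We claim that $\tilde\varphi$ is a parabolic graph of
\[
\widetilde F=F+p+\ell\tanh(x-\tilde\varphi)\,,
\]
with weight $we^Y$ and with constants which are independent of the tower and of the large height $T$.

Conditions (P1) and (P2) are clear. For (P3), take a path in $\B$ of length $jS<T-2\tau$ whose levels for $\widetilde F$ lie in $[-1/(2K),1/(2K)]$, and divide it into $j$ pieces of length $S$. It meets at most two windows. So, the number of pieces which meet a window, and their contribution to the integral in (P3), are bounded independently of $j$ and $T$. On any other piece, $\tilde\varphi=\varphi$, the levels for $F$ lie in $[-1/K,1/K]$, the function $q$ changes by $O(1/T)$, and $Y$ oscillates by $O(1/T)$. So, for large $T$, that piece contributes at least $e^{-8L\tau}/(2K)$. A large fixed $j$ proves the claim.

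Therefore, one number $d<d_0$ is admissible in Proposition~\ref{prop:stable} for all these functions $\widetilde F$.

\emph{Step 3: averaging.} Let $0<\kappa_0<d/2$ and $J=[-4\kappa,-d_0]$. Apply Proposition~\ref{prop:average} to $F$, with $\kappa_0$ in place of $\kappa$, to the increasing triple $(\mb_-,\varphi,J)$ and the decreasing triple $(\varphi,\mb_+,J)$, and with $\delta=1/T$. We use the resulting tower in Step 2, and define
\[
g=\widetilde F-f+h\,,\qquad h(s{\cdot}t)=\chi(s)\,\xi(s)\,\beta(t)\,.
\]
Here $\beta$ is continuous with values in $[0,1]$, vanishes on the windows, and equals $1$ on $[\tau+1,T-\tau-1]$. For small $\kappa_0$ and large $T$, we have $\|g\|_r\le10\kappa$ and $|g|_*<\ep$. Since $\|h\|_2<d/2$, assertion (i) follows from Step 2.

A minimal set of $f+g$ with level at most $-d$ is a barrier for $\widetilde F$ with negative levels. So it lies below or above $\tilde\varphi$, by Lemma~\ref{lem:order}. By the reflection, it suffices to prove that those below $\tilde\varphi$ have negative exponents.

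First, consider the levels in $[-20\kappa,-4\kappa]\cup[-d_0,-d\,]$. We claim that the assertion holds whenever $\kappa_0$ and $1/T$ are small enough. Otherwise, letting both tend to zero, Lemma~\ref{lem:mean}(i) gives a level $\lambda$ in this set and an invariant measure of $x'=F+\lambda$ with nonnegative exponent. This measure is concentrated on $[\mb_-,\varphi]$, because $\tilde\varphi=\varphi$ outside the windows. By (F2) it is concentrated on $\ma_\lambda$, a contradiction. We now fix $\kappa_0$.

Second, suppose that there are $T_k\to\infty$, levels $\lambda_k\to\lambda$ in $J$, and minimal sets below $\tilde\varphi$ with a nonnegative exponent. For large $k$, their solutions satisfy the hypotheses of (A) in each full column. So, at time $\tau-1$, they are below $\ma_{-4\kappa}=\Lo_{-4\kappa}\le\Lo_\lambda$. From then until the last window, their levels are at most $\lambda+\xi(s)+o(1)$, with equality on $[\tau+1,T_k-\tau-1]$. By (C), they lie in $\mathcal S_{\lambda+\xi(s)}$ during $[T',T_k-T']$, with $T'$ independent of $k$. Since $(f+g)_x-F_x=O(1/T_k)$, Proposition~\ref{prop:average} shows that the exponents are at most $-c+o(1)$. This contradiction proves (ii) for large $T$.
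\end{proof}

\section{The Generic Bifurcation Diagram}\label{sec:generic}
\subsection{Zero mean dimension}
\begin{definition}
A function $f\in\D^2$ has a \emph{Morse diagram} if there are a smooth function $H\colon\R\to\R$ and an increasing bijection $s\mapsto\M_s$ from $\R$ onto the set of all the minimal sets of $f$, such that:
\begin{enumerate}[label=\rm(\roman*)]
\item $H(\pm\infty)=\pm\infty$, and $H$ has finitely many critical points, all of them nondegenerate and with different critical values;
\item $\M_s$ has level $H(s)$, and it is hyperbolic attractive if $H'(s)>0$ and hyperbolic repulsive if $H'(s)<0$;
\item if $H'(s)=0$, then $\M_s$ is the critical set of a saddle-node, which is convex if $H''(s)<0$ and concave if $H''(s)>0$.
\end{enumerate}
\end{definition}
Thus, the minimal sets of \eqref{eq:family} correspond to the equilibria of $s'=\lambda-H(s)$, with the same order and the same stability. The double saddle-node diagram of \cite{dno} is the one with two critical points. If $\lambda$ is not a critical value, then (F2) shows that every solution converges, as $t\to\infty$, to one of finitely many continuous invariant graphs. For an almost periodic base, these graphs consist of almost periodic solutions.

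\begin{theorem}[Generic global bifurcation diagram]\label{th:generic}
Let $(\Omega,\sigma)$ have zero mean dimension, and let $2\le r<\infty$. There is an open and dense set $\mathcal O\subset\D^r$ whose elements have Morse diagrams. The number of critical points and the ordering of the critical values are locally constant on $\mathcal O$.
\end{theorem}
\begin{proof}
\emph{Step 1: a function with finitely many nonhyperbolic sets.} Take $f\in\D^r$ and $\ep\in(0,1)$, and let $n$ and $\eta$ be given by Theorem~\ref{th:branches}. For a small $\kappa$, apply that theorem with $\kappa/6$ in place of $\kappa$, and let $F=f+h$. For $1\le i\le2n$, let $\B_i$ be the band delimited by the members of $\Gamma_{i-1}$ and $\Gamma_i$ whose level is at distance $\kappa/2+\eta/4$ from $\mu_i$. After a translation of $\lambda$, preceded by the change $(x,\lambda)\mapsto(-x,-\lambda)$ if $i$ is even, $\B_i$ is a turning band with constants $(\eta/4,\kappa)$. We use these normalized levels when referring to $\B_i$.

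By Lemma~\ref{lem:order}, the fibers of different bands $\B_i$ are at distance at least $\eta/(4L)$. So, there are functions $\psi_i\in C^{0,r}$ with values in $[0,1]$ and disjoint compact supports, such that $\psi_i=1$ on $\B_i$ and $\|\psi_i\|_r$ is bounded independently of $\kappa$. Let $g_i$ be given by Theorem~\ref{th:single} for $\B_i$, with $|g_i|_*<\ep'$, and let $G=\sum_i\psi_ig_i$. Then $\|G\|_0\le10\kappa$, and $\|G\|_r\le\ep$ if $\kappa$ is small.

We claim that, for small $\ep'$, the only nonhyperbolic minimal sets of $F+G$ are the $2n$ critical sets in the bands $\B_i$. Otherwise, we let $\ep'\to0$ and take other nonhyperbolic sets $\N_k$. Their levels are bounded. By Lemma~\ref{lem:mean}, along a subsequence, they accumulate on a minimal set $\M$ of $F$ which is not the midpoint of a branch of length $22\kappa$. So, $\M$ lies in the interior of some $\B_i$ and has normalized level at least $-11\kappa$. For large $k$, the set $\N_k$ meets $\B_i$ and has level at least $-20\kappa$. Hence it is contained in $\B_i$, by Lemma~\ref{lem:order}. Since $G=g_i$ on $\B_i$, this contradicts Theorem~\ref{th:single}.

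\emph{Step 2: stability.} By Theorem~\ref{th:single}(i), every function close to $F+G$ has a saddle-node in each $\B_i$. By Lemma~\ref{lem:mean}, nonhyperbolic minimal sets of functions which converge to $F+G$ can only accumulate on the critical sets of $F+G$. So, they eventually lie in some $\B_i$ and belong to its saddle-node. Hence all the functions in a neighborhood of $F+G$ have exactly $2n$ nonhyperbolic minimal sets, and these are critical sets of saddle-nodes.

The same argument shows that the critical levels vary continuously in this neighborhood. Adding a small multiple of $\psi_i$ translates the $i$-th critical level and does not change the others. So, the neighborhood contains an open set, as close to $F+G$ as we wish, on which the critical levels are different and have a fixed order. We define $\mathcal O$ as the union of all the open sets obtained in this way. It is dense in $\D^r$.

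\emph{Step 3: the global diagram.} Take a function in $\mathcal O$. Suppose that a maximal branch has a finite endpoint. A Hausdorff limit of its members at that endpoint contains a minimal set. This set is nonhyperbolic, since otherwise (F2) would extend the branch. So it is a critical set, and the branch ends as one of the two branches of the corresponding saddle-node.

Start with the attractive branch which exists for very negative levels, and follow it upwards. At each critical set, continue along the other branch of the saddle-node. We keep moving upwards in the order of Lemma~\ref{lem:order}, so after finitely many steps we reach the branch which exists for very large levels. The graphs visited, together with the sets enclosed by the colliding branches at the critical levels, cover $\Omega\times\R$. Each of these enclosed sets contains only one minimal set, so we have visited all the minimal sets. The level is strictly monotone along each branch, with the direction given by its stability. A suitable parametrization gives $H$.
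\end{proof}

\subsection{Positive mean dimension}
\begin{theorem}[Robust absence of hyperbolic attractors]\label{th:converse}
Let $(\Omega,\sigma)$ have positive mean dimension. There are $A,K>0$ and $P\in C(\Omega)$ such that, for
\begin{equation}\label{eq:test}
f(\w,x)=-A\,(x-P(\w))+\tanh(Kx)\,,
\end{equation}
no equation $x'=(f+g)(\w{\cdot}t,x)$ with $\|g\|_1\le1/2$ has an attractive hyperbolic minimal set.
\end{theorem}
\begin{proof}
We assume that each function \eqref{eq:test} admits such a perturbation $g$ with an attractive hyperbolic minimal set, and deduce that the mean dimension is zero.

\emph{Step 1: separation of two closed sets.} Let $C_-,C_+\subset\Omega$ be disjoint closed sets, and let $\delta>0$. Take an irrational $T\in(0,1)$ so small that the sets $C_\pm{\cdot}[-T,0]$ are disjoint, and a continuous $p\colon\Omega\to[-1,1]$ equal to $\pm1$ on them. Apply Lemma~\ref{lem:clock} with $M=1/\delta$, and let
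\[
\Sigma=\{s\colon\ s{\cdot}[0,T]\subset O,\ \theta(s)\in T\Z\}\,.
\]
Its columns cover a set of measure at least $1-2T\delta$, so we obtain a tower of height $T$ and defect $3T\delta$. Define $P(s{\cdot}t)=\chi(s)\,p(s)\,\beta(t)$, where $\beta\colon\R\to[0,1]$ is continuous, supported in $(0,T/2)$, and equal to $1$ on $[T/8,3T/8]$. Fix $A\ge8$ with $3e^{-AT/4}<1/4$, and then $K\ge4A$ with $6(A+1)\le KT\delta$. Let $\varphi\in C^1_\sigma(\Omega)$ be an attractive hyperbolic minimal set of $f+g$, with $\|g\|_1\le1/2$. Then $|\varphi|\le2$.

Since $\tanh1-A/K-1/2>0$, the half-line $\{x\ge1/K\}$ is positively invariant while $P\ge0$, and $\{x\le-1/K\}$ is positively invariant while $P\le0$. On a full column with $p(s)=1$, we have $(\varphi-1)'\ge-A(\varphi-1)-3/2$ during $[T/8,3T/8]$. So $\varphi>1/2$ at time $3T/8$, and hence $\varphi(s{\cdot}T)>0$. In the same way, $\varphi(s{\cdot}T)<0$ if $p(s)=-1$. Let $U_\pm$ be the union of the full columns with $\pm\varphi(s{\cdot}T)>0$. These are disjoint open sets, and $C_\mp\cap U_\pm=\emptyset$.

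If $\varphi(s{\cdot}T)=0$, then $|\varphi|<1/K$ during the second half of the column, where $P=0$. There, $(f+g)_x\ge K/3-A-1$, and everywhere $(f+g)_x\ge-A-1$. The time averages of $(f+g)_x$ along $\varphi$ are eventually negative. Therefore, along any orbit, the number of these columns per unit of time has upper limit at most $6(A+1)/(KT)\le\delta$.

\emph{Step 2: the separating set is rarely visited.} Let $Z=\Omega\setminus(U_-\cup U_+)$ and $\w\in\Omega$. An integer $k$ with $\w{\cdot}k\in Z$ is of one of four types. Note that a column contains at most one integer time.
\begin{itemize}
\item It is within distance $T$ of a time outside $O$. These integers have upper density at most $2\delta$.
\item It satisfies $\theta(\w{\cdot}k)\in T\Z$. Since $T$ is irrational, this happens at most once between two consecutive times outside $O$, so the upper density is at most $\delta$.
\item It lies in a column which is not full. The orbit spends a fraction at most $3T\delta$ of its time in the closed set $\Omega\setminus W_1$, so the upper density is at most $3\delta$.
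\item It lies in a column with $\varphi(s{\cdot}T)=0$. The upper density is at most $\delta$.
\end{itemize}
So, $Z$ has measure at most $7\delta$ for each invariant measure of the time-one map. By compactness, a closed neighborhood $Z'$ of $Z$ has measure less than $8\delta$ for all of them. Hence, for large $N$, at most $8\delta N$ of the points $\w{\cdot}k$, $0\le k<N$, belong to $Z'$. The sets $C_\pm\cup(U_\pm\setminus\operatorname{int}Z')$ are closed and disjoint. So, there is a continuous $\Phi\colon\Omega\to[-1,1]$ which equals $\pm1$ on $C_\pm$ and takes only the values $\pm1$ outside $Z'$.

\emph{Step 3: conclusion.} We finish as in the proof of \cite[Theorem 5.4]{liwe}. Given $\ep>0$, choose finitely many pairs $(C_-^j,C_+^j)$, $1\le j\le l$, of disjoint closed sets, such that any two points which are not separated by one of the pairs stay within distance $\ep/2$ during the time interval $[0,1]$. Let $\Phi_j$ be the corresponding functions. For large $N$, the map
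\[
\w\mapsto\big(\Phi_j(\w{\cdot}k)\big)_{1\le j\le l,\ 0\le k<N}
\]
takes values in the union of the faces of $[-1,1]^{lN}$ of dimension at most $8\delta lN$. Two points with the same image stay within distance $\ep/2$ during $[0,N]$. The preimage of a sufficiently fine open cover of this polyhedron, of multiplicity at most $8\delta lN+1$, is a cover of the type described in Subsection~\ref{sub:mdim}. Since $l$ does not depend on $\delta$, the mean dimension is zero.
\end{proof}

A hyperbolic equation given by a function in $\D^1$ has an attractive minimal set. Otherwise, the omega-limit set of every orbit would contain a repulsive one, and by (F2) every orbit would lie on a minimal set, although not all the orbits are bounded. So, in the situation of Theorem~\ref{th:converse}, if $\|g\|_1\le1/4$, then $f+g$ has a nonhyperbolic minimal set for every level in $[-1/4,1/4]$. The main result follows.

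\begin{theorem}\label{th:equivalence}
Let $(\Omega,\sigma)$ be a minimal flow without periodic orbits on a compact metric space, and let $2\le r<\infty$. The following statements are equivalent:
\begin{enumerate}[label=\rm(\alph*)]
\item $(\Omega,\sigma)$ has zero mean dimension;
\item the functions with a Morse diagram contain an open and dense subset of $\D^r$;
\item the functions which define hyperbolic equations are dense in $\D^r$;
\item for each $f\in\D^1$, the equation $x'=f(\w{\cdot}t,x)+h(\w{\cdot}t)$ is hyperbolic for all $h$ in an open and dense subset of $C(\Omega)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{th:generic} and Corollary~\ref{cor:dense} show that (a) implies (b) and (d). Each of these implies (c); in the case of (b), add a small constant which is not a critical value. The function \eqref{eq:test} belongs to $\D^r$, so Theorem~\ref{th:converse} and the preceding remark show that (c) implies (a).
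\end{proof}

\end{document}
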